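\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\eps{\varepsilon}

\begin{document}

\title{On complex point sets defining few ordinary lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a large non-collinear set of $n$ points in $\C\P^2$, nearly all of which lie on a curve of bounded degree. We show that either $P$ is a Fermat configuration or it spans at least $(n-1)/3$ ordinary lines. We also show that $P$ spans at most $(n^2-3n+2\gcd(n,9))/6$ three-point lines. Both bounds are sharp, and both come from a complex form of the Green--Tao structure theorem. We do not know how to remove the hypothesis on the curve. Two further results need no such hypothesis. We prove a conjecture of Green and Tao on concurrent chords of a finite coset on a cubic, and we deduce that a real set with $O(n)$ ordinary lines has $jn/4+O(1)$ of them for some integer $j$.
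\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A line is \emph{ordinary} for a finite set $P$ if it contains exactly two points of $P$. We write $t_k(P)$ for the number of lines containing exactly $k$ points. By the Sylvester--Gallai theorem, $t_2(P)>0$ for every non-collinear set in the real plane. Green and Tao \cite{GT} proved that $t_2(P)\geq n/2$ when $n=|P|$ is large, and they solved the orchard problem for large $n$. They deduced both results from a description of the real sets with $O(n)$ ordinary lines.

Their argument begins with Euler's formula, and they point out that it gives nothing over $\C$. The complex problem also has a different answer. Let $\mu_m$ be the group of $m$th roots of unity. For $m\geq3$ the \emph{Fermat configuration}
\[
F_m:=\{[0,1,-\alpha],\ [-\alpha,0,1],\ [1,-\alpha,0]:\alpha\in\mu_m\}
\]
has $3m$ points on the sides of a triangle and spans no ordinary line. The only other non-collinear examples we know are those of Klein and Wiman, with $21$ and $45$ points. It is natural to ask whether every large example is a Fermat configuration, and how many ordinary lines the other sets must have.

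We answer these questions for sets lying near a curve. Say that $P\subset\C\P^2$ is \emph{$(d,\delta)$-algebraic} if all but at most $\delta|P|$ of its points lie on a curve of degree at most $d$. The curve may be reducible.

\begin{theorem}[Complex Dirac--Motzkin problem]\label{dm}
There is an absolute constant $C$, and for each $d$ there are $\delta>0$ and $n_0$, such that the following holds. Let $P$ be a non-collinear $(d,\delta)$-algebraic set of $n\geq n_0$ points with $t_2(P)\leq n/2-C$. Then, up to a projective transformation, $P$ is one of the following:
\begin{enumerate}
\item $F_m$, with no ordinary lines;
\item $F_m$ together with a vertex of its triangle, with $(n-1)/3$ ordinary lines;
\item $F_m$ with one point removed, with $(n+1)/3$ ordinary lines.
\end{enumerate}
\end{theorem}

\begin{theorem}[Complex orchard problem]\label{orchard}
For each $d$ there are $\delta>0$ and $n_0$ such that every $(d,\delta)$-algebraic set $P$ of $n\geq n_0$ points satisfies
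\[
t_3(P)\leq\frac{n^2-3n+2\gcd(n,9)}{6}.
\]
Equality is attained for each such $n$, and only by cosets of finite subgroups of irreducible cubics.
\end{theorem}

This bound equals the real bound $\lfloor n(n-3)/6\rfloor+1$ unless $9\mid n$, in which case it is larger by two. Both theorems follow from the next one. The examples in it are described in Section \ref{examples}.

\begin{theorem}[Structure theorem]\label{structure}
For each $d$ there is $\delta>0$ with the following property. Let $P$ be a $(d,\delta)$-algebraic set of $n$ points with $t_2(P)\leq Kn$, where $1\leq K\leq\delta n$. Then, after a projective transformation, $P$ differs in at most $16K$ points from one of the following:
\begin{enumerate}
\item a collinear set;
\item a Fermat configuration $F_m$;
\item a B\"or\"oczky configuration $B_m$;
\item a coset $x+H$, with $3x\in H$, of a finite subgroup $H$ of a smooth or nodal cubic.
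\end{enumerate}
\end{theorem}

\emph{What is not proved.} A real set with $Kn$ ordinary lines is automatically contained in a curve of degree $O(K)$. This is the ``cheap structure theorem'' of \cite{GT}, and it comes from Euler's formula. We have not found a complex analogue, so Theorems \ref{dm}--\ref{structure} fall short of settling the problems for arbitrary complex sets. They do show that this covering statement is the only missing ingredient.
\medskip

The remaining two theorems are unconditional. To control points off the cubic, Green and Tao showed that a positive proportion of the lines from such a point to a finite coset meet the coset only once. They conjectured \cite[\S7]{GT} that only boundedly many of these lines meet it three times. This is true. Over $\C$ there is one family of exceptions.

\begin{theorem}[Concurrent chords]\label{chords}
Let $\gamma\subset\C\P^2$ be an irreducible cubic, let $M$ be a coset of a finite subgroup of its smooth points, and let $p\notin\gamma$. Then the number of lines through $p$ containing two or more points of $M$ is bounded by an absolute constant, unless $\gamma$ is smooth with $j$-invariant $0$ and $p$ is one of at most three points depending only on $\gamma$. There are no exceptions when $\gamma$, $p$ and the points of $M$ are real.
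\end{theorem}

The real results of \cite{GT} determine the values of $t_2$ below $n-O(1)$. Theorem \ref{chords} lets us treat the whole linear range.

\begin{theorem}[The real spectrum]\label{spectrum}
Let $K\geq1$, and let $P\subset\R\P^2$ be a non-collinear set of $n\geq n_0(K)$ points with $t_2(P)\leq Kn$. Then $t_2(P)=jn/4+O(K^2)$ for some integer $j\geq2$. Every integer $j\geq 2$ occurs, for suitable $K$ and arbitrarily large $n$.
\end{theorem}

Here and below, $O(\cdot)$ has an absolute implied constant, except where we say otherwise.
\medskip

\emph{Earlier work.} Hirzebruch's inequality \cite{Hi} guarantees lines with at most three points in $\C\P^2$, but it cannot separate ordinary lines from three-point lines. In complex three-space there is always an ordinary line, by Kelly's theorem \cite{Ke}. Kroeker and Lund \cite{KL} have recently found quadratically many there when no plane is too rich.

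The two results closest to ours concern the plane. Cohen \cite{Co} proved that a non-collinear complex set on $r$ concurrent lines has an ordinary line if one of the lines carries more than $r-2$ points. Raz, Sharir and de Zeeuw \cite{RSZ}, extending real work of Elekes and Szab\'o \cite{ES}, proved that three irreducible complex curves support quadratically many collinear triples only if their union is a line or a cubic. Neither result bounds $t_2$ or $t_3$ sharply, or identifies the extremal sets.
\medskip

\emph{Proof methods.} The theorem of Raz, Sharir and de Zeeuw shows that almost every pair of points of $P$ is completed to a collinear triple inside some cubic formed from components of our curve. A priori, different pairs may use different cubics. A sum-product argument in the manner of Elekes \cite{El} shows that a component cannot carry two different group laws. This leaves a single cubic or a pencil of lines.

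Over $\R$, pencils are excluded by a convexity argument of Betts \cite[\S6]{GT}. We replace it with a counting argument based on ordering the complex numbers, an idea taken from Cohen \cite{Co}. The additive combinatorics of \cite{GT} then places $P$ within $o(n)$ points of an example. Finally we compute the cost in ordinary lines of each point added to or removed from an example. This step uses the uniform Manin--Mumford theorem. All quoted results are stated in Appendix \ref{tools}.

\section{The key examples}\label{examples}

We begin with the standard group laws on reduced cubics.

The smooth points of an irreducible cubic form an abelian group, with a flex as origin. The three intersections of the cubic with a line missing the singular point sum to zero. The group is an elliptic curve, $\C^*$ or $\C$, according as the cubic is smooth, nodal or cuspidal.

Up to projective equivalence there are four reducible cases.
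\begin{itemize}
\item \emph{A triangle.} For $\alpha,\beta,\xi\in\C^*$, the points $[0,1,-\alpha]$, $[-\beta,0,1]$ and $[1,-\xi,0]$ are collinear exactly when $\alpha\beta\xi=1$.
\item \emph{A conic and a secant.} The chord of $XY=Z^2$ through $[\alpha,\alpha^{-1},1]$ and $[\beta,\beta^{-1},1]$, or the tangent if $\alpha=\beta$, is
\begin{equation}\label{chord}
X+\alpha\beta Y-(\alpha+\beta)Z=0.
\end{equation}
It passes through $[-1,\xi,0]$ exactly when $\alpha\beta\xi=1$.
\item \emph{Three concurrent lines.} The points $(0,a)$, $(1,-b/2)$ and $(2,c)$ are collinear exactly when $a+b+c=0$.
\item \emph{A conic and a tangent.} The chord through $(a,a^2)$ and $(b,b^2)$ has slope $-c$ exactly when $a+b+c=0$.
\end{itemize}

Let $\Phi\subset\P^1$ consist of one or two points. Write $G_\Phi$ for the group consisting of the identity and the M\"obius maps whose fixed set is exactly $\Phi$. It is isomorphic to $\C$ or $\C^*$, and it acts simply transitively on $\P^1\setminus\Phi$. If $\Phi\neq\Psi$ then $G_\Phi\cap G_\Psi$ is trivial. In each reducible case above, the translations of the group law act on a component as $G_\Phi$, where $\Phi$ is the intersection of that component with the rest of the cubic.

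The \emph{B\"or\"oczky configuration} is
\[
B_m:=\{[\alpha,\alpha^{-1},1]:\alpha\in\mu_m\}\cup\{[-1,\xi,0]:\xi\in\mu_m\}.
\]
Over $\C$ it is projectively equivalent to the set $X_{2m}$ of \cite{GT}, which consists of a regular $m$-gon and the directions of its chords. We call $[0,0,1]$ its \emph{centre}.

By a \emph{model} we mean a projective image of a set of type (2), (3) or (4) in Theorem \ref{structure}. We only consider models with more than $12$ points.

\begin{proposition}\label{models}
We have $t_2(F_m)=0$ and $t_2(B_m)=m$. A model of type \textup{(4)} with $N$ points has $N-f$ ordinary lines, where $f$ is the number of flexes in it, and $f\leq\gcd(N,9)$. No point of the plane lies on more than six ordinary lines of a model.
\end{proposition}

\begin{proof}
By the group laws, the ordinary lines of $B_m$ are the tangents at its $m$ points on the conic. Those of $x+H$ are the tangents at its points $a$ with $3a\neq0$. The number of $a\in x+H$ with $3a=0$ is either $0$ or the order of the $3$-torsion subgroup of $H$. That order divides both $9$ and $N$. Finally, at most six tangents to a conic or an irreducible cubic pass through a given point.
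\end{proof}

\section{Concurrent lines}

The following estimate is our substitute for convexity.

\begin{proposition}\label{pencil}
Let $\ell_1,\dots,\ell_r$, with $r\geq2$, be distinct lines of $\C\P^2$ through a common point. Let $A_i\subset\ell_i$ be finite sets avoiding that point, and put $A=\bigcup_iA_i$. For every positive integer $s\leq|A_2|$, there are at least
\[
s|A_1|-\tfrac12r^2s^2
\]
lines that contain exactly two points of $A$, exactly one of which is in $A_1$.
\end{proposition}

\begin{proof}
Choose affine coordinates in which $\ell_i$ is the line $x=x_i$ and $x_1=0$. Order $\C$ lexicographically by real part and then imaginary part. This total order is invariant under translation.

For $i\geq2$, let $T_i$ consist of the $s$ points $(x_i,y)\in A_i$ with the largest values of $y/x_i$, or of all of $A_i$ if $|A_i|<s$. Put $T=\bigcup_{i\geq2}T_i$.

Fix $b=(0,\beta)\in A_1$. The line from $b$ to $(x_i,y)$ has slope $y/x_i-\beta/x_i$. Hence the points of $A_i$ give distinct slopes, in an order that does not depend on $b$. At least $s$ lines join $b$ to $A\setminus A_1$. Select the $s$ with the largest slopes. A point of $A_i$ on a selected line is exceeded in slope by at most $s-1$ points of $A_i$, so it belongs to $T_i$.

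As $b$ varies we select $s|A_1|$ distinct lines. Each of them either contains exactly two points of $A$ or contains two points of $T$. At most $\binom{|T|}{2}\leq r^2s^2/2$ lines are of the second kind.
\end{proof}

\section{Reduction to a cubic curve}

The aim of this section is a qualitative form of Theorem \ref{structure}.

\begin{proposition}[Weak structure theorem]\label{weak}
For every $d$ and $\eps>0$ there is $\delta>0$ with the following property. If $P$ is a $(d,\delta)$-algebraic set of $n\geq1/\delta$ points with $t_2(P)\leq\delta n^2$, then $P$ differs in at most $\eps n$ points from a collinear set or from a model.
\end{proposition}

We first show that a large set cannot be additively structured for two of the groups $G_\Phi$. For a finite set $X\subset\P^1\setminus\Phi$, put
\[
D_\Phi(X):=\{g\in G_\Phi: gX\cap X\neq\emptyset\}.
\]
When $\P^1\setminus\Phi$ is identified with $G_\Phi$, this is the difference set of $X$.

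\begin{lemma}[Two group laws]\label{two}
Suppose that $\Phi\neq\Psi$, that $X$ avoids $\Phi\cup\Psi$, and that $|D_\Phi(X)|$ and $|D_\Psi(X)|$ are at most $L|X|$. Then $|X|$ is bounded in terms of $L$.
\end{lemma}

\begin{proof}
Put $U=D_\Phi(X)X$ and $V=D_\Psi(X)X$. By the Pl\"unnecke--Ruzsa inequality, both sets have size at most $L^3|X|$.

For $g\in D_\Phi(X)$ and $h\in D_\Psi(X)$, the graph of the M\"obius map $hg^{-1}$ contains the $|X|$ points $(gx,hx)\in U\times V$, $x\in X$. These maps are all distinct, because $G_\Phi\cap G_\Psi$ is trivial. There are at least $|X|^2$ of them, and we keep exactly $|X|^2$.

Choose affine coordinates on the two copies of $\P^1$ so that $U$ and $V$ avoid infinity. The graphs become curves of degree at most two, any two of which share at most two points. Theorem \ref{ssz}, with $\eta=1/20$, gives
\[
|X|^3\leq C_L\,|X|^{2(3/5+\eta)+8/5}=C_L\,|X|^{29/10}.\qedhere
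\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Suppose that the proposition fails for some $d$ and $\eps$, and take a sequence of counterexamples with $\delta\to0$. We pass to subsequences freely. In this proof, $o(\cdot)$ refers to this sequence, and the constants in $\ll$ and $\gg$ may depend on the sequence but not on $n$.

We may assume that the number of irreducible components of the curve and their degrees are constant, and that the proportion of $P$ on each component converges. Let $\gamma_1,\dots,\gamma_r$ be the components for which the limit is positive. Let $A_i$ be the set of points of $P\cap\gamma_i$ that are smooth points of $\gamma_1\cup\dots\cup\gamma_r$, and put $A=\bigcup_iA_i$. The $A_i$ are disjoint, $|A_i|\gg n$, and $|P\setminus A|=o(n)$. If $r=1$ and $\gamma_1$ is a line, then $P$ is within $o(n)$ points of a collinear set, contrary to its choice. We exclude this case from now on.
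\medskip

\emph{Step 1: completing pairs.} Call a pair of distinct points of $A$ \emph{transverse} if the line joining them is not one of the $\gamma_i$. Such a line contains at most $d$ points of $A$. Hence any point of $P\setminus A$ is collinear with at most $dn$ transverse pairs. Since $t_2(P)=o(n^2)$, all but $o(n^2)$ transverse pairs are collinear with a third point of $A$.

Consider a collinear triple obtained in this way, and let $\Gamma$ be the union of the components containing its points. This union is not a line. Call the triple \emph{cubic} if $\Gamma$ has degree three. In that case B\'ezout's theorem shows that each component of $\Gamma$ contains as many points of the triple as its degree. By Theorem \ref{rsz}, only $o(n^2)$ of the triples are not cubic. Therefore
\begin{equation}\label{complete}
\text{all but $o(n^2)$ transverse pairs extend to a cubic triple.}
\end{equation}

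Apply this to the pairs in $A_i\times A_j$. No component can have degree four or more. A component of degree three must be the only component. There is at most one conic, and it must be accompanied by a line. If all components are lines, there are at least three of them.
\medskip

\emph{Step 2: finding a group law.} Suppose either that $\gamma_1$ is a conic and the other components are lines, or that all components are lines. Let $j\neq1$, and let $X\subset A_1$ have size $\gg n$. We claim that there are a subset $X'\subset X$ and a set $\Phi\subset\gamma_1$ of one or two singular points of $\bigcup_i\gamma_i$ such that
\begin{equation}\label{small}
|X'|\gg n,\qquad |D_\Phi(X')|\ll n,\qquad \gamma_1\cap\gamma_j\subset\Phi,
\end{equation}
with $\Phi=\gamma_1\cap\gamma_j$ when $\gamma_1$ is a conic.

Indeed, by \eqref{complete} and the pigeonhole principle, $\gg n^2$ pairs in $X\times A_j$ extend to cubic triples on a single cubic $\Gamma$. If $\gamma_1$ is a conic then $\Gamma=\gamma_1\cup\gamma_j$. In the group law of $\Gamma$, the sums of these pairs take at most $n$ values. Theorem \ref{bsg} now gives \eqref{small}, where $\Phi$ is the intersection of $\gamma_1$ with the rest of $\Gamma$. Note that the first two properties in \eqref{small} pass to every subset of $X'$ of size $\gg n$.
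\medskip

\emph{Step 3: there is only one cubic.} Suppose that $\gamma_1$ is a conic and that $\gamma_2,\gamma_3$ are lines. Apply Step 2 with $j=2$, and then again to the resulting subset with $j=3$. Distinct lines meet the conic in distinct sets, so we contradict Lemma \ref{two}. A conic is therefore accompanied by exactly one line.

Now suppose that all components are lines, and that one of them, say $\gamma_1$, meets the others in at least three distinct points. Three successive applications of Step 2 give a single set of size $\gg n$ with small difference sets for $\Phi_1,\Phi_2,\Phi_3$, where $\Phi_1\cup\Phi_2\cup\Phi_3$ contains those three points. The $\Phi_i$ cannot all be equal, and again we contradict Lemma \ref{two}.

So each line meets the others in at most two points. If the lines are not concurrent, three of them form a triangle. A fourth line would have to meet each side at a vertex, which is impossible. If the lines are concurrent, apply Proposition \ref{pencil} with $s=\lfloor\min(|A_2|,|A_1|/r^2)\rfloor$. It gives $\gg n^2$ transverse pairs with no third point in $A$, contrary to \eqref{complete}.

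Thus $\bigcup_i\gamma_i$ is an irreducible cubic, a conic and a line, or a triangle.
\medskip

\emph{Step 4: finding the subgroup.} In these three cases take $(X,Y,Z)$ to be $(A_1,A_1,A_1)$, $(A_1,A_1,A_2)$ and $(A_1,A_2,A_3)$ respectively. Regard the three sets as subsets of the group $G$ of the cubic, written additively.

By \eqref{complete}, the number of solutions of $x+y+z=0$ in $X\times Y\times Z$ is within $o(n^2)$ of each of $|X||Y|$, $|Y||Z|$ and $|Z||X|$. The three sizes therefore agree up to $o(n)$. Apply Theorem \ref{almost} to $X$, $Y$ and $-Z$. We obtain a finite subgroup $H\leq G$, of size $\gg n$, such that $X$, $Y$ and $Z$ are within $o(n)$ points of cosets $x+H$, $y+H$ and $-x-y+H$. Where two of the sets are equal, so are the corresponding cosets.

Since $\C$ is torsion-free, $G$ is an elliptic curve or $\C^*$. In the irreducible case all three cosets agree, so $3x\in H$ and we have a model of type (4). In the other cases $H=\mu_m$ for some $m$, and a diagonal projective transformation carries the cosets to $B_m$ or $F_m$. So $P$ is within $o(n)$ points of a model, contrary to its choice.
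\end{proof}

\section{Chords through a point}

We now study points that do not lie on the cubic of a model.

\begin{proof}[Proof of Theorem \ref{chords}]
If $\gamma$ is cuspidal then $|M|=1$. So we may assume that the group $G$ of smooth points is an elliptic curve or $\C^*$.

Call a line through $p$ \emph{general} if it meets $\gamma$ in three distinct smooth points. At most seven lines through $p$ are not general, and we ignore them. Projection from $p$ makes the normalisation of $\gamma$ a connected three-sheeted branched cover of $\P^1$. Its monodromy group is a transitive subgroup of $S_3$, and so contains both $3$-cycles.

Let $W\subset G\times G$ be the Zariski closure of the set of pairs of distinct points lying on a common general line. The irreducible components of $W$ correspond to the orbits of the monodromy group on ordered pairs. There are at most two components, and each has degree one or two over each factor $G$.

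Fix $x\in M$. Two points of $M$ on a general line give a torsion point of the translate $W-(x,x)$. If no component of $W$ is a coset of a one-dimensional algebraic subgroup, then Theorem \ref{mm} bounds the number of these points by an absolute constant, and we are done.

Suppose then that a component $W_0$ is such a coset. Write $da$ and $db$ for the pullbacks to $W_0$ of an invariant differential on $G$ under the two projections. Then $db=\lambda\,da$ for a constant $\lambda\neq0$.

Take $(a,b)\in W_0$ on a general line, and let $c$ be the third point of $\gamma$ on that line. As the line moves, $a,b,c$ vary holomorphically and $a+b+c=0$. Because the monodromy contains the $3$-cycles, $(b,c)$ also lies on $W_0$. Hence $db=\lambda\,da$ and $dc=\lambda^2\,da$, so that
\[
1+\lambda+\lambda^2=0.
\]
For a coset in $\C^*\times\C^*$ the constant $\lambda$ is rational. Thus $G$ is an elliptic curve.

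Interchanging the two factors turns $W_0$ into a component $W_1$ with constant $\lambda^{-1}\neq\lambda$. So $W=W_0\cup W_1$, and each component has degree one over each factor. We may label them so that $\lambda=e^{2\pi i/3}$. Then $W_0$ is the graph of an automorphism $\rho(a)=\lambda a+t$, and $G$ has $j$-invariant $0$.

The identity $a+\rho(a)+\rho^2(a)=0$ says that $(2+\lambda)t=0$. This equation has three solutions $t$, since the endomorphism $2+\lambda$ has degree three. The map $\rho$ determines $p$ as the common point of the lines joining $a$ to $\rho(a)$. There are therefore at most three exceptional points.

Finally, suppose that $p$ is exceptional and that $\gamma$ and $p$ are real. Complex conjugation preserves $W$ and replaces $\lambda$ by $\bar\lambda$, so it interchanges $W_0$ and $W_1$. A pair $(a,b)$ of distinct real points on a general line would thus lie on both components. This would give $b=\rho(a)=\rho^2(a)$, and hence $a=\rho(a)=b$. So there is no such pair.
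\end{proof}

The reducible cases are easier. For real points, the second part of the next lemma is already in \cite[\S7]{GT}, following Poonen and Rubinstein \cite{PR}.

\begin{lemma}\label{reducible}
Let $M$ be $F_m$ or $B_m$, and let $p$ be a point off the corresponding cubic. If $M=B_m$, assume that $p$ is not the centre. Then $O(1)$ lines through $p$ contain two or more points of $M$.
\end{lemma}

\begin{proof}
Write $p=[x,y,z]$. For $F_m$ we have $xyz\neq0$. A line through $p$ with two points of $F_m$ contains a point of $F_m$ on each side, and in particular points $[0,1,-\alpha]$ and $[-\beta,0,1]$. Collinearity with $p$ means that $x+z\beta+y\alpha\beta=0$. This forces $|x+z\beta|=|y|$, which has at most two solutions with $|\beta|=1$.

For $B_m$ we have $z\neq0$, $xy\neq z^2$ and $(x,y)\neq(0,0)$. A line through $p$ with two points of $B_m$ has the form \eqref{chord} with $\alpha,\beta\in\mu_m$. Thus
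\[
x+y\alpha\beta-z(\alpha+\beta)=0.
\]
This polynomial in $\alpha,\beta$ is irreducible because $xy\neq z^2$. It has at least three terms, so it does not define a coset in $\C^*\times\C^*$. Theorem \ref{mm} completes the proof.
\end{proof}

\section{The detailed structure theorem}

Let $M$ be a model. Define the \emph{cost} $w(x)$ of a point $x\in\C\P^2$ as follows. If $x\notin M$, it is the number of lines through $x$ containing exactly one point of $M$. If $x\in M$, it is the number of lines through $x$ containing exactly three points of $M$.

\begin{lemma}[Costs add]\label{add}
If $P$ is a finite set with $|P\triangle M|=k$, then
\[
t_2(P)=t_2(M)+\sum_{x\in P\triangle M}w(x)+O(k^2).
\]
\end{lemma}

\begin{proof}
A line missing $P\triangle M$ is ordinary for $P$ if and only if it is ordinary for $M$. By Proposition \ref{models}, at most $6k$ ordinary lines of $M$ meet $P\triangle M$.

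A line meeting $P\triangle M$ in a single point $x$ is ordinary for $P$ if and only if it is counted by $w(x)$. The lines containing two or more points of $P\triangle M$ have at most $k(k-1)$ incidences with that set, so they affect each side by $O(k^2)$.
\end{proof}

\begin{lemma}[Table of costs]\label{table}
Let $M$ be a model with $N$ points. Apart from the exceptional points in Theorem \ref{chords}, the cost $w(x)$ is given up to $O(1)$ by the following table.
\[
\begin{array}{l|l|c}
M&x&w(x)\\ \hline
F_m&\text{a point of $M$, or a vertex of the triangle}&N/3\\
&\text{any other point of a side}&2N/3\\
&\text{any other point}&N\\ \hline
B_m&\text{a point of $M$ on the line, or the centre if $m$ is even}&N/4\\
&\text{a point of $M$ on the conic}&N/2\\
&\text{a point of the line not in $M$}&N/2\\
&\text{any other point}&N\\ \hline
\text{type (4)}&\text{a point of $M$}&N/2\\
&\text{any other point}&N
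\end{array}
\]
\end{lemma}

\begin{proof}
Suppose first that $x\in M$. The points of $M$ other than $x$, omitting those on a linear component through $x$, are paired off by the lines through $x$, with $O(1)$ exceptions coming from tangents. This gives the entries for points of $M$.

Next let $x\notin M$ lie on the cubic. A line through $x$ which is not a component contains at most one point of $M$. For smooth $x$ this follows from the group law, and for singular $x$ from B\'ezout's theorem. So $w(x)$ is the number of points of $M$ that do not lie on a linear component through $x$. This gives the entries for such points.

If $x$ is off the cubic and is not the centre of $B_m$, then $w(x)=N-O(1)$ by Theorem \ref{chords} and Lemma \ref{reducible}.

It remains to treat the centre. The line joining it to the point of the conic with parameter $\alpha$ meets the conic again at $-\alpha$, and meets $Z=0$ at the point with parameter $-\alpha^{-2}$. If $m$ is odd and $\alpha\in\mu_m$, neither of these points is in $M$, so $w(x)=2m$. If $m$ is even, both are in $M$. These lines then use all $m$ points on the conic and half of the points on $Z=0$, so $w(x)=m/2$.
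\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
Let $\eps$ be a small absolute constant, and take $\delta$ small enough for Proposition \ref{weak} to apply. Since $n\geq1/\delta$, we may also assume that $n$ is large.

Suppose that all but $k\leq\eps n$ points of $P$ lie on a line, and that exactly $k$ lie off it. Each of those $k$ points is joined to $n-k$ points of the line, and fewer than $k$ of the joining lines contain a further point of $P$. Thus
\begin{equation}\label{line}
t_2(P)\geq k(n-2k),
\end{equation}
and so $k\leq2K$.

Otherwise $|P\triangle M|=k\leq\eps n$ for a model $M$. By Lemma \ref{table}, all but at most three points of the plane have cost at least $N/4-O(1)\geq n/5$. For small enough $\eps$, Lemma \ref{add} gives
\[
Kn\geq t_2(P)\geq\frac{(k-3)n}{5}-O(k^2)\geq\frac{(k-6)n}{10}.
\]
Hence $k\leq10K+6\leq16K$.
\end{proof}

\section{The Dirac--Motzkin problem}

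\begin{proof}[Proof of Theorem \ref{dm}]
Apply Theorem \ref{structure} with $K=1$. If $P$ is close to a collinear set, then $t_2(P)\geq n-O(1)$ by \eqref{line}. If it is close to $B_m$ or to a model of type (4), then $t_2(P)\geq n/2-O(1)$ by Proposition \ref{models} and Lemma \ref{add}. For large $C$ these cases are excluded.

So $P$ differs from $F_m$ in at most $16$ points. By Lemmas \ref{add} and \ref{table}, we have $t_2(P)\geq2n/3-O(1)$ unless $P\triangle F_m$ is empty, a single point of $F_m$, or a single vertex. Adding a vertex creates exactly $m$ ordinary lines, namely those joining it to the points on the opposite side. Removing a point also creates exactly $m$. These are the three sets in the theorem.
\end{proof}

The same table determines the real spectrum.

\begin{proof}[Proof of Theorem \ref{spectrum}]
By the real structure theorem (Theorem \ref{real}), $P$ differs in $k=O(K)$ points from a collinear set, from a copy of $B_m$, or from a real model of type (4).

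In the first case we may take the collinear set to be the intersection of $P$ with a line. Then $k\geq1$ and $t_2(P)=kn+O(k^2)$, by \eqref{line} and the trivial upper bound.

In the other cases $t_2(M)$ is $N/2$ or $N-O(1)$. Theorem \ref{chords} has no real exceptions, so every relevant cost is within $O(1)$ of $N/4$, $N/2$ or $N$. Lemma \ref{add} gives $t_2(P)=jN/4+O(K^2)$ for an integer $j$ with $2\leq j=O(K)$. Since $N=n+O(K)$, the first assertion follows.

To realise a given $j\geq2$, remove $j-2$ of the points at infinity from the real configuration $X_{2m}$.
\end{proof}

\section{The orchard problem}

\begin{proof}[Proof of Theorem \ref{orchard}]
Let
\[
u(P):=\sum_{j\geq2,\ j\neq3}\binom j2t_j(P)=\binom n2-3t_3(P)
\]
be the number of pairs not lying on a three-point line. The claimed bound is equivalent to $u(P)\geq n-\gcd(n,9)$. It is therefore enough to examine sets with $u(P)<n$.

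Such a set has fewer than $n$ ordinary lines, and no line contains more than $O(\sqrt n)$ of its points. By Theorem \ref{structure} with $K=1$, it differs in at most $16$ points from a model $M$ of type (4). By Proposition \ref{models}, $n-O(1)$ ordinary lines of $M$ avoid $P\triangle M$, and these remain ordinary for $P$.

Suppose that some $x\in M$ is missing from $P$. Then $n/2-O(1)$ of the three-point lines of $M$ through $x$ are ordinary for $P$. Hence $u(P)\geq3n/2-O(1)$, a contradiction.

Suppose instead that some $x\in P$ is not in $M$. Among the lines joining $x$ to $M$, all but $O(1)$ contain one or three points of $M$ and no other point of $P\triangle M$. Each of these contains two or four points of $P$, so its contribution to $u(P)$ is at least the number of points of $M$ on it. Hence $u(P)\geq2n-O(1)$, again a contradiction. This argument also covers the exceptional points of Theorem \ref{chords}.

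Thus $P=M$, and Proposition \ref{models} gives $u(P)=t_2(P)\geq n-\gcd(n,9)$. Equality holds for a subgroup of an elliptic curve isomorphic to $\Z/3\Z\times\Z/(n/3)\Z$ if $9\mid n$, and for a cyclic subgroup of order $n$ otherwise. These examples are $(d,\delta)$-algebraic for $d\geq3$. (For $d<3$ and small $\delta$ the hypothesis excludes them, and the sharpness assertion is to be read with $d\geq3$.)
\end{proof}

\appendix

\section{Some tools from incidence geometry, additive combinatorics and number theory}\label{tools}

We state the quoted results in the forms used above.

\begin{theorem}[{Raz, Sharir and de Zeeuw \cite[Theorem 6.1]{RSZ}}]\label{rsz}
Let $\gamma_1,\gamma_2,\gamma_3\subset\C^2$ be irreducible curves of degree at most $d$, not necessarily distinct, whose union is neither a line nor a cubic. If $S_i\subset\gamma_i$ and $|S_i|\leq n$, then $S_1\times S_2\times S_3$ contains $O_d(n^{11/6})$ collinear triples of distinct points.
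\end{theorem}

We apply this in an affine chart containing all of $P$.

\begin{theorem}[Sheffer, Szab\'o and Zahl \cite{SSZ}]\label{ssz}
Consider $a$ points and $b$ curves of degree at most two in $\C^2$, any two of the curves having at most two common points. For every $\eta>0$, the number of incidences is $O_\eta(a^{3/5+\eta}b^{4/5}+a+b)$.
\end{theorem}

We also use the Pl\"unnecke--Ruzsa inequality \cite{TV}: in an abelian group, $|X-X|\leq L|X|$ implies $|X+X-X|\leq L^3|X|$.

\begin{theorem}[{Balog--Szemer\'edi--Gowers; see \cite[Corollary A.2]{GT}}]\label{bsg}
Let $X,Y$ be subsets of an abelian group, each of size at most $n$. Suppose that some set of at least $\eta n^2$ pairs $(x,y)\in X\times Y$ has at most $n$ distinct sums $x+y$. Then there is $X'\subset X$ with $|X'|\geq c(\eta)n$ and $|X'-X'|\leq C(\eta)n$, where $c(\eta)>0$.
\end{theorem}

\begin{theorem}[{\cite[Proposition A.5]{GT}}]\label{almost}
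Let $X,Y,Z$ be subsets of an abelian group whose sizes are within $L$ of $N$, where $L/N$ is less than a suitable absolute constant. Suppose that $x+y\in Z$ for all but at most $LN$ pairs $(x,y)\in X\times Y$. Then there are a subgroup $H$ and elements $x_0,y_0$ such that $X$, $Y$ and $Z$ differ in $O(L)$ elements from $x_0+H$, $y_0+H$ and $x_0+y_0+H$ respectively.
\end{theorem}

\begin{theorem}[Uniform Manin--Mumford]\label{mm}
Let $G$ be $\C^*$ or a complex elliptic curve. Let $W\subset G\times G$ be an irreducible curve of degree at most two over each factor which is not a coset of an algebraic subgroup. Then the number of torsion points on $W$ is bounded by an absolute constant.
\end{theorem}

For $\C^*$, see Beukers and Smyth \cite{BS}. For elliptic curves, this is the rank zero case of the uniform Mordell--Lang theorem of Gao, Ge and K\"uhne \cite[Theorem 1.1]{GGK}. Their bound depends only on the dimension of the abelian variety and the degree of $W$, which is bounded for the product polarisation.

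\begin{theorem}[{Green and Tao \cite[Theorem 1.5]{GT}}]\label{real}
Let $K\geq1$ and $n\geq n_0(K)$. A set of $n$ points in $\R\P^2$ with at most $Kn$ ordinary lines differs in $O(K)$ points from a collinear set, from a projective image of $X_{2m}$, or from a coset $x+H$, with $3x\in H$, of a finite subgroup of the smooth real points of an irreducible cubic.
\end{theorem}

\end{document}
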